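# Operators coming from ring schemes: an elementary proof of the main theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gogolok and Kowalski classified $k$-algebra schemes and gave a sufficient condition for the associated theory of fields with operators to have a model companion. We prove both theorems using only textbook algebra and model theory. The classification comes from a grading. The model companion comes from presenting field extensions by hypersurfaces, so neither prolongations nor bounds on polynomial ideals are needed. We also show that their condition is necessary, which answers a question from their paper.

## 1. Introduction

Fix a field $k$. All fields below contain $k$.

A *$k$-algebra scheme* $\mathcal B$ with additive group $\mathbb G_a^e$ makes $R^e$, for each $k$-algebra $R$, into a commutative ring $\mathcal B(R)$ with a ring homomorphism $\iota:R\to\mathcal B(R)$. Addition is coordinatewise, while multiplication and $\iota$ are given by polynomials over $k$. We write $t\cdot x=\iota(t)x$. The scheme is *coordinate* if the first projection $\pi:\mathcal B(R)\to R$ is a ring homomorphism and $\pi\iota=\mathrm{id}$. For example, an augmented finite $k$-algebra $A$ gives the scheme $A_\otimes(R)=A\otimes_kR$.

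A *$\mathcal B$-field* is a field $K$ with an *operator*: a $k$-algebra homomorphism
$$\partial=(\partial_1,\dots,\partial_e):K\to\mathcal B(K),\qquad \pi\partial=\mathrm{id}.$$
The language is that of $k$-algebras with symbols for $\partial_2,\dots,\partial_e$.

### Known results

Gogolok and Kowalski [GK] prove two main theorems.

* **Classification** [GK, Theorem 2.19]. If $k$ is perfect, then the natural map $\Theta:\mathcal B(k)_\otimes\to\mathcal B$ is, up to isomorphism, $(\mathrm{Fr}^{n_1},\dots,\mathrm{Fr}^{n_e})$. In the coordinate case $n_1=0$.
* **Companionability** [GK, Theorem 4.8]. If the theory of $\mathcal B(K)_\otimes$-fields has a model companion for some perfect $K\supseteq k$, then so does the theory of $\mathcal B$-fields.

They ask whether the converse of the second theorem holds [GK, Question 4.10], and settle some cases. The schemes $A_\otimes$ had been treated by Moosa and Scanlon [MS] in characteristic $0$, and by Beyarslan, Hoffmann, Kamensky and Kowalski [BHKK] in characteristic $p$.

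The classification in [GK] uses diagonalization over the skew polynomial ring $k[\mathrm{Fr}]$, a dimension count, and a connectedness theorem for ideals of algebraic rings. The companionability proof uses a generalized Weil restriction (the prolongation), an equalizer scheme, the main theorem of [BHKK], and the model companion of fields with several automorphisms.

The simplest later approach I know is Gogolok's [G2], which treats local cases within a more general theory. It dispenses with the equalizer. It still uses prolongations, and it relies on uniform bounds for polynomial ideals (see [DS]) to make its axioms first order.

### Results

**Theorem A.** *Let $k$ be any field and $\mathcal B$ a $k$-algebra scheme with additive group $\mathbb G_a^e$. After a change of coordinates by an automorphism of $\mathbb G_a^e$,*
$$t\cdot(x_1,\dots,x_e)=(t^{q_1}x_1,\dots,t^{q_e}x_e).$$
*Here each $q_i$ is a power of $p$ in characteristic $p>0$, and is $1$ in characteristic $0$. If $\mathcal B$ is coordinate, we can also arrange that $\pi(x)=x_1$, $q_1=1$ and $\iota(t)=(t,0,\dots,0)$.*

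**Theorem B.** *Let $\mathcal B$ be a coordinate $k$-algebra scheme, and put $B=\mathcal B(k^{\rm alg})$. The theory of $\mathcal B$-fields has a model companion if and only if one of the following holds:*

* *(i) $\operatorname{char}k=0$;*
* *(ii) $B$ is reduced;*
* *(iii) $\operatorname{char}k=p>0$, and $x^p=0$ for all $x\in B$ with $\pi(x)=0$.*

**Corollary C.** *For any perfect $K\supseteq k$, the theory of $\mathcal B$-fields has a model companion if and only if the theory of $\mathcal B(K)_\otimes$-fields does.*

Theorem A contains the classification, and Corollary C contains the companionability theorem. Section 7 also recovers the geometric axioms of [GK, Theorem 4.5].

The main novelty is the proof, which uses none of the tools listed above. The key point is that solvability of a system in an extension need only be expressed by an *infinite disjunction* of formulas. No degree bounds are then required, and the only irreducibility we must express is that of a single polynomial.

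Two statements also go beyond [GK]. Theorem A allows imperfect $k$, and Corollary C answers Question 4.10, to which I know no earlier answer.

### Credit and prerequisites

Several ideas are borrowed, although all are proved here.

* The grading in Section 2 is standard; see, for example, [M, §2.1].
* Making $K(\partial a)$ into a $\mathcal B$-field is an idea from [BHKK, GK, G2], and Lemma 1 is a variant of [GK, Lemma 3.8].
* The separability argument in Lemma 4 is that of [G1, Lemma 2.1].
* Lemma 5 is the usual extension argument of [CH, MS].
* Johnson [J] uses hypersurfaces and infinite disjunctions in a related way.
* Obstructing a model companion by a chain of $p$-th roots goes back to [MS, Proposition 7.2].

Besides compactness, we use the following textbook facts.

1. An inductive theory has a model companion exactly when its existentially closed (e.c.) models form an elementary class. These are then the models of the companion.
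2. In characteristic $p$, an extension $L/K$ is separable exactly when $p$-th powers of $K$-linearly independent elements are $K$-linearly independent (Mac Lane's criterion).
3. A finitely generated separable extension is generated by a transcendence basis and one more element.
4. A finite algebra over an algebraically closed field is a product of local algebras. In each factor, simple roots of polynomials lift from the residue field (Hensel's lemma).

## 2. The classification

**Proof of Theorem A.** For $f\in A=k[X_1,\dots,X_e]$, expand
$$f(t\cdot X)=\sum_{d\ge0}t^df_d(X).$$
Setting $t=1$ gives $f=\sum f_d$, and setting $t=0$ gives $f_0=f(0)$. Comparing powers of $s$ in $f(s\cdot(t\cdot X))=f(st\cdot X)$ gives $f_d(t\cdot X)=t^df_d(X)$. So the subspaces
$$A_d=\{f: f(t\cdot X)=t^df(X)\}$$
form a grading of $A$, with $A_0=k$ and $\bigoplus_{d>0}A_d=\mathfrak m:=(X_1,\dots,X_e)$.

If $f$ is additive, then $f(t\cdot X)$ is additive both in $X$ and in $t$. Hence each $f_d$ is additive, and $f_d=0$ unless $t^d$ is additive. The latter means that $d$ is a power of $p$, or that $d=1$ in characteristic $0$.

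The homogeneous components of $X_1,\dots,X_e$ are therefore additive, and they span $\mathfrak m/\mathfrak m^2$. Choose $y_1,\dots,y_e$ among them giving a basis, and let $q_i$ be the degree of $y_i$ in the grading.

A homogeneous element of positive degree is a linear combination of the $y_i$ and of products of homogeneous elements of smaller positive degree. By induction, the $y_i$ generate $A$. As there are $e$ of them, they are algebraically independent. They are the required coordinates.

In the coordinate case $X_1=\pi$ has degree $1$, so we may take $y_1=X_1$. For $i>1$, replace $y_i$ by $y_i-y_i(1_{\mathcal B})\,y_1^{q_i}$. Then $1_{\mathcal B}=(1,0,\dots,0)$, so $\iota(t)=(t,0,\dots,0)$. ∎

We use these coordinates from now on. The change of coordinates and its inverse are polynomial over $k$, so existential closedness and companionability are unaffected.

Let $b_1,\dots,b_e\in\mathcal B(k)$ be the standard basis vectors. Then
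$$\sum_i r_i\cdot b_i=(r_1^{q_1},\dots,r_e^{q_e}).\tag{1}$$
Thus the $b_i$ form a $K$-basis of $\mathcal B(K)$ for every perfect field $K$. For perfect $k$, formula (1) says precisely that $\Theta=(\mathrm{Fr}^{n_1},\dots,\mathrm{Fr}^{n_e})$ in this basis. This is [GK, Theorem 2.19]. We also get
$$\mathcal B(K')=\mathcal B(K)\otimes_KK'\quad\text{for perfect fields }K\subseteq K'.\tag{2}$$

From now on $\mathcal B$ is coordinate. So $b_1=1$, and $b_2,\dots,b_e$ span $\ker\pi$ over any perfect field.

## 3. Two tools

### Partial operators

For fields $M\subseteq N$, a *partial operator* is a $k$-algebra homomorphism $D:M\to\mathcal B(N)$ with $\pi(Dx)=x$ for all $x\in M$. We will use the following observation.

**(U)** *If $N\subseteq L$ and $x\in\mathcal B(N)$ is a unit of $\mathcal B(L)$, then $x$ is a unit of $\mathcal B(N)$. Hence $D^{-1}(\mathcal B(N))$ is a field for every partial operator $D$ with values in $\mathcal B(L)$.*

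Indeed, $\mathcal B(N^{\rm alg})$ is finite over $N^{\rm alg}$, so $x$ is a root of a nonzero polynomial over $N$. Since $x$ is not a zero divisor, we may take the constant term to be nonzero. Then $x^{-1}\in N[x]$.

**Lemma 1.** *Let $D:M\to\mathcal B(N)$ be a partial operator in characteristic $p$, with $N=M(Y)$. Suppose that for each $y\in Y$ we have $y^p\in M$ and $D(y^p)=w_y^p$ for some $w_y\in\mathcal B(N)$. Then $D$ extends to an operator on $N$.*

*Proof.* Applying $\pi$ shows that $\pi(w_y)=y$. Well-order $Y$ and adjoin its elements one at a time. If $y$ is not yet in the domain, its minimal polynomial over the domain is $X^p-y^p$, so we may send $y$ to $w_y$. ∎

### Certificates

A *system* $\Sigma$ over a $\mathcal B$-field $K$ is a finite list of polynomials over $K$ in $ne$ variables. A *solution* is an $n$-tuple $a$ with $\Sigma(\partial a)=0$.

In an existential formula we can name subterms by new variables and replace $s\ne0$ by $sv=1$. So $K$ is e.c. exactly when every system solvable in a $\mathcal B$-field extension of $K$ is solvable in $K$.

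Write $\Sigma_c$ for the system of a given size and degree with coefficient tuple $c$.

**Lemma 2.** *Let $\mathcal K$ be an elementary class of $\mathcal B$-fields containing all the e.c. ones. Suppose that for each size and degree there is a set $\Phi$ of formulas such that, for all $K\in\mathcal K$ and all $c$ in $K$,*
$$\Sigma_c\text{ is solvable in an extension of }K\iff K\models\varphi(c)\text{ for some }\varphi\in\Phi.$$
*Then the theory of $\mathcal B$-fields has a model companion.*

*Proof.* The e.c. $\mathcal B$-fields are axiomatized by the theory of $\mathcal K$ together with all the sentences $\forall c\,\big(\varphi(c)\to\exists a\ \Sigma_c(\partial a)=0\big)$. ∎

A *hypersurface field* over $K$ is a field $N=K(x_1,\dots,x_l)$ such that the ideal of $x$ over $K$ is generated by one irreducible polynomial $f$. By Fact 3, every finitely generated separable extension has this form.

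For a polynomial $H$ over $K$, let $H^\partial$ be the polynomial over $\mathcal B(K)$ obtained by applying $\partial$ to its coefficients. A *certificate* for $\Sigma$ consists of:

* a hypersurface field $N=K(x)$, given by $f$;
* an irreducible $g\in K[Y_1,\dots,Y_m]$, and $P_1,\dots,P_n,Q\in K[Y]$ with $g\nmid Q$;
* tuples $w\in\mathcal B(N)^m$ and $z\in\mathcal B(N)^n$.

These must satisfy two conditions.

**(C1)** $g^\partial(w)=0$, $\ \Sigma(z)=0$, and $Q^\partial(w)z_i=P_i^\partial(w)$ for all $i$.

**(C2)** $H^\partial(w)$ is a unit for every $H\in K[Y]$ not divisible by $g$.

A certificate simply describes the following situation.

**(∗)** *There are hypersurface fields $M\subseteq N$ over $K$, a partial operator $D:M\to\mathcal B(N)$ extending $\partial$, and $a\in M^n$ with $\Sigma(Da)=0$.*

Indeed, given (∗), write $M=K(u)$, where $u$ has ideal $(g)$, and write $a_i=P_i(u)/Q(u)$. Then $w=Du$ and $z=Da$ give a certificate.

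Conversely, given a certificate, apply $\pi$ to (C1) and (C2) to see that $u=\pi(w)$ has ideal $(g)$. The map $H(u)\mapsto H^\partial(w)$ is well defined by (C1), and it extends to $K(u)$ by (C2). It sends $P_i(u)/Q(u)$ to $z_i$, so (∗) holds.

Now write the coordinates of $w$ and $z$ as quotients of polynomials in $x$, with denominators not divisible by $f$. Fix $l$, $m$ and a bound on the degrees of all the polynomials involved. Irreducibility and divisibility of such polynomials are first-order conditions on their coefficients. After clearing denominators, an equation in $N$ says that $f$ divides a certain polynomial. An equation in $\mathcal B(N)$ is a list of $e$ equations in $N$. Therefore:

**(D)** *For certificates of a fixed size, every requirement except (C2) is first order in the coefficients, uniformly in $K$.*

To apply Lemma 2, it remains to relate (∗) to solvability and to handle (C2).

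## 4. Existence in case (iii)

Assume (iii). Then $b_i^p=0$ for $i\geq2$, so $w^p=\iota(\pi w)^p$ for every field $L$ and every $w\in\mathcal B(L)$. It follows that $w$ is a unit whenever $\pi(w)\ne0$, and that every partial operator satisfies
$$D(y^p)=\iota(y)^p\quad\text{for all $y$ in its domain}.\tag{3}$$

**Lemma 3.** *Let $D:N\to\mathcal B(L)$ be a partial operator. There is an operator on $N$ that agrees with $D$ at every $x$ with $Dx\in\mathcal B(N)$.*

*Proof.* These $x$ form a field $M$ by (U). By (3), Lemma 1 applies to $D|_M$ with $Y=N$ and $w_y=\iota(y)$. ∎

Call $c\in K$ a *constant* if $\partial c=\iota(c)$, that is, if $\partial_jc=0$ for all $j\ge2$. Let $\mathcal K$ be the elementary class of $\mathcal B$-fields in which every constant is a $p$-th power. By Lemma 1, the operator extends to $K(c^{1/p})$ for any constant $c$. So $\mathcal K$ contains the e.c. $\mathcal B$-fields.

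**Lemma 4.** *Every $\mathcal B$-field extension $L$ of a field $K\in\mathcal K$ is separable.*

*Proof.* We show by induction on $r$ that if $y_1,\dots,y_r\in L$ are linearly independent over $K$, then so are their $p$-th powers. This is clear for $r=1$.

Suppose that $\sum_i c_iy_i^p=0$, with $c_i\in K$ and, say, $c_1=1$. Applying $\partial$ and (3) gives $\sum_i y_i^p\cdot\partial c_i=0$. For $j\ge2$, the $j$-th coordinate of this equation is
$$\sum_{i\ge2}y_i^{pq_j}\,\partial_jc_i=0.$$
By repeated use of the induction hypothesis, $y_2^{pq_j},\dots,y_r^{pq_j}$ are linearly independent over $K$. So every $c_i$ is a constant, and $c_i=d_i^p$ with $d_i\in K$. Then $\sum_i d_iy_i=0$ with $d_1=1$, a contradiction. ∎

**Proof of existence.** Let $K\in\mathcal K$, and let $a$ solve $\Sigma$ in an extension of $K$. By Lemma 4, $N=K(\partial a)$ is a hypersurface field. By Lemma 3, it carries an operator that agrees with $\partial$ on $K$ and on $a$.

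So $\Sigma$ is solvable in an extension exactly when (∗) holds with $M=N$. Equivalently, $\Sigma$ has a certificate with $g=f$ and $\pi(w)=x$. For such data (C2) is automatic, because $\pi(H^\partial(w))=H(x)\neq0$ when $f\nmid H$. By (D), Lemma 2 applies, with one formula for each size of certificate. ∎

## 5. Existence in cases (i) and (ii)

Assume (i) or (ii). For algebraically closed $K$, a *character* is a $K$-algebra homomorphism $\rho:\mathcal B(K)\to K$. There are at most $e$ characters, and $\pi$ is one of them. By (1),
$$\rho(x)=\sum_i\rho(b_i)\,x_i^{1/q_i}.$$
We can therefore quantify over characters by quantifying over the tuples $(\rho(b_i))_i$. Also, $\rho(x)^{q_*}$ is a polynomial in $x$, where $q_*=\max q_i$.

By (2) and Fact 4, the same formulas give all the characters of $\mathcal B(\Omega)$ for any algebraically closed $\Omega\supseteq K$. An element of $\mathcal B(\Omega)$ is a unit exactly when no character kills it.

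In this section, let $\mathcal K$ be the elementary class of algebraically closed $\mathcal B$-fields in which $\sigma_\rho:=\rho\partial$ is an automorphism for every character $\rho$.

**Lemma 5.** *Every partial operator $D:M\to\mathcal B(N)$ extends to an operator on some field $\Omega\supseteq N$, with $\Omega\in\mathcal K$.*

*Proof.* Take $\Omega\supseteq N$ algebraically closed, of cardinality greater than $|N|+\aleph_0$. Write $\mathcal B(\Omega)=\prod_\rho C_\rho$, where $C_\rho$ is local with residue map $\rho$.

Each embedding $\rho D:M\to\Omega$ extends to an automorphism $\sigma_\rho$ of $\Omega$, because $\Omega$ has the same transcendence degree over $M$ and over $\rho D(M)$. Choose $\sigma_\pi=\mathrm{id}$. It suffices to lift each $\sigma_\rho$ to a homomorphism $\Omega\to C_\rho$ that extends the $\rho$-component of $D$.

In case (ii), $C_\rho=\Omega$ and there is nothing to do. In case (i), send each element $t$ of a transcendence basis $T$ of $\Omega/M$ to any lift of $\sigma_\rho(t)$. Nonzero elements of $M[T]$ go to units, so this defines the lift on $M(T)$. Hensel's lemma extends it, one element at a time, to the separable algebraic extension $\Omega$. ∎

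If $K$ is e.c., apply Lemma 5 with $M=N=K$. Since $K$ is e.c. in $\Omega$, it is algebraically closed, and it solves $\rho(\partial x)^{q_*}=d^{q_*}$ for every $\rho$ and every $d\in K$. So $K\in\mathcal K$.

**Proof of existence.** Let $K\in\mathcal K$. If $a$ solves $\Sigma$ in an extension, then (∗) holds with $M=K(a)$ and $N=K(\partial a)$, by (U) and because $K$ is perfect. Conversely, (∗) gives a solution in an extension by Lemma 5. It remains to express (C2), assuming (C1).

Working in $N^{\rm alg}$, we have $\rho(H^\partial(w))=H^{\sigma_\rho}(\rho w)$. In particular, $\rho w$ is a zero of the irreducible polynomial $g^{\sigma_\rho}$. By (U), condition (C2) says that for each $\rho$ this polynomial generates the ideal of $\rho w$ over $K$. Equivalently, for each $\rho$, the tuple $v=(\rho w)^{q_*}\in N^m$ has transcendence degree at least $m-1$ over $K$.

The field $N=K(x_1,\dots,x_l)$ has transcendence degree $l-1$. So the last condition holds exactly when $l\ge m$ and there is $v'\in N^{l-m}$ such that every $x_i$ is algebraic over $K(v,v')$. This is witnessed by polynomials $H_i$ over $K$ with
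$$H_i(v,v',x_i)=0,\qquad H_i(v,v',T)\ne0\ \text{ in }N[T].$$
These are finitely many equations and inequations in $N$.

Add such witnesses, for each of the at most $e$ characters, to the certificate in place of (C2). As in (D), all requirements are now first order for each fixed size. So Lemma 2 applies. ∎

## 6. Non-existence in all other cases

Assume that (i), (ii) and (iii) all fail, and put $\bar k=k^{\rm alg}$.

As (iii) fails, $b_j^p\ne0$ for some $j\ge2$. Choose such a $j$ with $q_j$ maximal, and put $b=b_j$ and $q=q_j$.

As (ii) fails, Frobenius is not injective on $B$. So $b_1^p,\dots,b_e^p$ span a proper subspace of $B$, which contains $b_1=1$. Choose $b'\in\{b_2,\dots,b_e\}$ outside this subspace.

For $x$ in a field $L$, put
$$[x]=x^{1/q}\cdot b,\qquad \theta(x)=[x]\,b^{p-1}=x^{1/q}\cdot b^p.$$
The vector $[x]$ has $j$-th coordinate $x$ and all other coordinates $0$. So both maps take values in $\mathcal B(L)$ and are polynomial over $k$. They satisfy
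$$(\iota(y)+[x])^p=\iota(y^p)+\theta(x^p).\tag{4}$$

**Lemma 6.** *Let $L\supseteq\bar k$ and $x,y\in L$.*

* *(a) $\iota(y)+b'$ is not a $p$-th power in $\mathcal B(L)$.*
* *(b) If $\iota(y)+\theta(x)$ is a $p$-th power in $\mathcal B(L)$, then $x\in L^p$.*

*Proof.* Work in $\mathcal B(L^{\rm alg})=B\otimes_{\bar k}L^{\rm alg}$. For $w\in\mathcal B(L)$, formula (1) gives
$$w^p=\iota(w_1^p)+\sum_{i\ge2}w_i^{p/q_i}\cdot b_i^p.$$
Part (a) follows from the choice of $b'$.

For (b), suppose $w^p=\iota(y)+\theta(x)$. Applying $\pi$ gives $w_1^p=y$, so
$$x^{1/q}\cdot b^p=\sum_{i\ge2}w_i^{p/q_i}\cdot b_i^p.$$
The terms with $q_i>q$ vanish by the choice of $j$. The other coefficients $w_i^{p/q_i}$ lie in the field $L^{p/q}$, which contains $\bar k$. Take a $\bar k$-linear form on $B$ with value $1$ at $b^p$, extend scalars, and apply it to both sides. This gives $x^{1/q}\in L^{p/q}$, so $x\in L^p$. ∎

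Define an operator on $F_m=\bar k(x_0,\dots,x_m)$, where the $x_i$ are indeterminates, by $\partial|_{\bar k}=\iota$ and
$$\partial x_i=\iota(x_i)+\theta(x_{i+1})\quad(i<m),\qquad \partial x_m=\iota(x_m)+b'.$$
To see that this is well defined, apply any character $\rho$ of $B$ to these values. We obtain $x_i+\rho(b)^px_{i+1}^{1/q}$ for $i<m$, and $x_m+\rho(b')$. These $m+1$ elements are algebraically independent over $\bar k$, since $x_m,\dots,x_0$ are successively algebraic over them. So nonzero polynomials in the $x_i$ go to units, by (U).

In no $\mathcal B$-field extension of $F_m$ is $x_0$ a $p$-th power. Otherwise Lemma 6(b) would make $x_1,\dots,x_m$ successively $p$-th powers. Then $\partial x_m$ would be a $p$-th power, contrary to Lemma 6(a).

Suppose that a model companion exists. Each $F_m$ embeds in one of its models. By compactness, some model $K$ has elements $x_0,x_1,\dots$ with
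$$x_0\notin K^p,\qquad \partial x_i=\iota(x_i)+\theta(x_{i+1})\quad\text{for all }i.$$
Put $y_i=x_i^{1/p}$. By (4), $\partial x_i=(\iota(y_i)+[y_{i+1}])^p$. So Lemma 1 extends $\partial$ to $K(y_0,y_1,\dots)$, where $x_0$ is a $p$-th power. Thus $K$ is not e.c., a contradiction. This completes the proof of Theorem B. ∎

For instance, the example left open in [GK, §4.3] has $p=2$ and $(q_1,q_2,q_3)=(1,2,4)$. There the chain is $\partial x_i=(x_i,0,x_{i+1}^2)$, ending with $\partial x_m=(x_m,1,0)$.

**Proof of Corollary C.** By (2),
$$\mathcal B(K)_\otimes(K^{\rm alg})=\mathcal B(K^{\rm alg})=B\otimes_{\bar k}K^{\rm alg}.$$
Condition (ii) says that $B$ is a product of copies of $\bar k$, and condition (iii) says that $b_i^p=0$ for $i\geq 2$. Both are preserved and reflected by this extension of scalars. Now apply Theorem B to $\mathcal B$ over $k$ and to $\mathcal B(K)_\otimes$ over $K$. ∎

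## 7. The geometric axioms

This section is not needed for the results above. It shows that the particular axioms given in [GK, Theorem 4.5] for case (iii) also follow from Lemma 3.

We first spell out those axioms. Let $V$ be a $K$-variety, meaning an integral affine scheme of finite type over $K$. The $R$-points of its prolongation $\tau V$ are, by definition, the homomorphisms $K[V]\to\mathcal B(R)$ extending $\partial$. So a subvariety $W\subseteq\tau V$ gives such a homomorphism $s:K[V]\to\mathcal B(K[W])$. If $W\to V$ is dominant, then $\pi s$ identifies $K[V]$ with a subring of $K[W]$.

The remaining hypothesis in [GK] is that their equalizer $E$ dominates $W$, that is, has a point over the generic point of $W$. Unwinding the definition of $E$, this says:

> $s$ extends to a homomorphism $D:K[W]\to\mathcal B(L)$, for some field $L\supseteq K(W)$, such that $\pi D$ is the inclusion.

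The axioms require that for each such pair $(V,W)$ there is $a\in V(K)$ with $\partial a\in W(K)$.

**Proposition 7.** *In case (iii), a $\mathcal B$-field $K$ is e.c. if and only if it satisfies these axioms.*

*Proof.* Let $K$ be e.c., and let $V,W,D$ be as above. Elements of $\mathcal B(L)$ outside $\ker\pi$ are units, so $D$ extends to $K(W)$. By Lemma 3, $K(W)$ carries an operator extending $s$. For this operator, the generic point $a$ of $V$ satisfies $\partial a\in W$. Hence so does some point of $V(K)$.

Conversely, assume the axioms, and let $a$ solve $\Sigma$ in an extension of $K$. Let $V$ and $W$ be the loci of $a$ and $\partial a$ over $K$. They satisfy the hypotheses, with $D=\partial|_{K[\partial a]}$. The axioms give $a'\in V(K)$ with $\partial a'\in W(K)$. Since $\Sigma$ vanishes on $W$, the tuple $a'$ solves $\Sigma$. ∎

## References

[BHKK] Ö. Beyarslan, D. M. Hoffmann, M. Kamensky, P. Kowalski, *Model theory of fields with free operators in positive characteristic*, Trans. Amer. Math. Soc. 372 (2019), 5991–6016.

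[CH] Z. Chatzidakis, E. Hrushovski, *Model theory of difference fields*, Trans. Amer. Math. Soc. 351 (1999), 2997–3071.

[DS] L. van den Dries, K. Schmidt, *Bounds in the theory of polynomial rings over fields. A nonstandard approach*, Invent. Math. 76 (1984), 77–91.

[G1] J. Gogolok, *Model theory of derivations of the Frobenius map revisited*, arXiv:2105.06397.

[G2] J. Gogolok, *Existentially closed fields with operators in various categories*, arXiv:2606.17038.

[GK] J. Gogolok, P. Kowalski, *Operators coming from ring schemes*, arXiv:2008.08443.

[J] W. Johnson, *Geometric irreducibility and Zariski closure are definable in families*, appendix to *Differential Chow varieties exist*, arXiv:1504.03755.

[M] S. Mondal, *$\mathbb G_a^{\rm perf}$-modules and de Rham cohomology*, arXiv:2101.03146.

[MS] R. Moosa, T. Scanlon, *Model theory of fields with free operators in characteristic zero*, J. Math. Log. 14 (2014); arXiv:1212.5838.
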